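\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\biboptions{sort&compress}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}

\title{On the complete class of linearizable second order nonlinear ordinary differential equations that are integrable by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all analytic second order ordinary differential equations that have a first integral $(A\dot x+B)/(C\dot x+D)$ and can be integrated by quadratures. Here $A,B,C,D$ are arbitrary functions of $t$ and $x$. Locally and up to point transformations, these equations form an infinite hierarchy whose $n$th level is built from $2n$ arbitrary functions of one variable. One set of contour integral formulas gives the equations, their linearizing transformations and their general solutions. The Bernoulli class of Mohanasubha, Chandrasekar and Senthilvelan is exactly the part $n\le 1$ of the hierarchy, and every higher level contains new equations. The hierarchy approximates any equation with such an integral to any order, but it does not contain the generic one. Three examples are worked out.
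\end{abstract}

\begin{keyword}
Linearizing transformations \sep Ordinary differential equations \sep Integrability by quadratures \sep General solutions
\end{keyword}

\end{frontmatter}

\section{Introduction}

Linearization and integration by quadratures are two classical ways of solving a nonlinear ordinary differential equation (ODE). For second order ODEs the first goes back to Lie. He found the conditions under which a point transformation (PT), $w=F(t,x)$, $z=G(t,x)$, leads to the free particle equation $d^2w/dz^2=0$ \cite{ibra}.

More equations are reached if the linearizing transformation (LT) is nonlocal. Duarte et al. \cite{dua} treated the Sundman transformation (ST), $w=F(t,x)$, $z=\int G(t,x)dt$. Chandrasekar et al. \cite{uni,sys} introduced the generalized linearizing transformation (GLT), in which $G$ also depends on $\dot x$, and showed how to read LTs off a first integral. In this paper $G$ is at most of first degree in $\dot x$. The equations linearizable by a PT, an ST or such a GLT are then those with a first integral
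\begin{equation}
I=\frac{A(t,x)\dot x+B(t,x)}{C(t,x)\dot x+D(t,x)},\qquad AD-BC\neq0 .\label{I}
\end{equation}

Muriel and Romero characterized subclasses of these equations \cite{mur1,mur2}. Kry\'nski showed that a PT turns each of them into the derivative of a first order ODE \cite{kry}. Randall found obstructions to an equivalent geometric property \cite{ran}. Falla Luza and Loray proved that, unless a PT linearizes the equation, there are at most two integrals (\ref{I}) up to M\"obius transformations \cite{fl}. Other integrable families have been obtained from nonlocal transformations in Refs. \cite{sin,gs}.

A nonlocal LT does not by itself solve the equation, because the first order ODE $I=c$ remains to be integrated. Mohanasubha, Chandrasekar and Senthilvelan \cite{mcs} started from (\ref{I}), took $C/A$ to depend on $t$ only, and required $I=c$ to be a Bernoulli equation. This led them to the integrals
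\begin{equation}
I=\frac{\dot x+r_1(t)x+r_2(t)x^m}{f(t)\dot x+r_3(t)x+r_4(t)x^m},\label{bern}
\end{equation}
for which they gave the LTs and the general solution by quadratures. We call this the Bernoulli class. Much earlier, Drach had asked when $\dot x+x^2+V(t)=c$ can be integrated by quadratures for all $c$, and had found the finite-gap potentials \cite{drach,bre}. To our knowledge the question has not been answered for the general integral (\ref{I}).

In this work we answer it, with no assumption on the form of $A,B,C,D$. We construct all the equations with an integral (\ref{I}) that are integrable by quadratures, together with their general solutions (Theorem \ref{main}). They are graded by a point invariant, which we call the level. Up to PTs, the Bernoulli class consists exactly of levels $0$ and $1$, and every level occurs (Theorem \ref{levels}). We also show that the generic equation with an integral (\ref{I}) is not integrable by quadratures, and that no differential conditions like Lie's can single out those which are (Theorem \ref{dense}).

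The proof leads to a system of hydrodynamic type, and here the closest earlier work is that of Pavlov \cite{pav} and of Mart\'{\i}nez Alonso and Shabat \cite{mas}. In a study of hydrodynamic chains they found the diagonal reductions, which correspond to simple poles below, and the generating function that becomes our integrating factor. They integrated these reductions by Tsarev's hodograph method \cite{tsa}. Hodograph methods for systems with Jordan blocks are developed in Refs. \cite{kk,lpg}. We show that integrability by quadratures \emph{forces} a finite reduction, and we solve its initial value problem by one formula that also covers multiple and colliding poles. The device of combining a Cauchy integral with finitely many vanishing conditions is borrowed from Krichever's work on Whitham equations \cite{kri}.

The paper is organized as follows. In section 2 we derive the equations and their general solutions. In section 3 we compare the levels with each other and with the Bernoulli class. Section 4 gives the LTs, section 5 contains three examples, and section 6 concludes.

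\section{Explicit form of the integrable equations}

\subsection{Integrability by quadratures}

All functions are complex analytic. All statements are local, and we allow the domain of $(t,x)$ to be replaced by a smaller open set. The ODE under study is $dI/dt=0$, with $I$ as in (\ref{I}). The reduced equation $I=c$ reads $\omega=0$, where
\begin{equation}
\omega=\omega_0-c\,\omega_1,\qquad \omega_0=A\,dx+B\,dt,\qquad \omega_1=C\,dx+D\,dt .
\end{equation}
On functions of $(t,x,c)$ the differential $d$ is always taken at fixed $c$.

Let $K$ be the field of rational functions of $c$ with coefficients meromorphic in $(t,x)$. Consider towers $K=K_0\subset\dots\subset K_N$ of fields of meromorphic functions of $(t,x,c)$, with $K_{i+1}=K_i(\theta)$. At each step we require that $\theta$ be algebraic over $K_i$, or that $d\theta$ or $d\theta/\theta$ have coefficients in $K_i$. The ODE is \emph{integrable by quadratures} if some such tower contains a function $J$ with
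\begin{equation}
dJ=\mu\,\omega,\qquad \mu\neq0 .\label{dJ}
\end{equation}
The general solution is then $J(t,x,c)=I_2$, with constants $c$ and $I_2$.

This is the usual notion of a Liouvillian first integral, with $c$ as a parameter. It admits arbitrary functions of $(t,x)$ and arbitrary functions of $c$, and it covers the solutions in Ref. \cite{mcs}. It does not depend on the choice of $I$. Indeed, a second integral of the form (\ref{I}) is either a constant M\"obius transform of $I$, or else each of the two integrals serves as $J$ for the other.

We call a $1$-form $\eta$ with coefficients in $K$ an \emph{integrating form} if
\begin{equation}
d\eta=0,\qquad d\omega=\omega\wedge\eta .\label{eta}
\end{equation}
The ODE is integrable by quadratures if and only if it has an integrating form. This is Singer's theorem \cite{singer} for the field $K$, and we include the standard induction since the field is not the usual one.

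If (\ref{eta}) holds, then $\mu=\exp\int\eta$ and $J=\int\mu\omega$ satisfy (\ref{dJ}). Conversely, (\ref{dJ}) shows that $d\mu/\mu$ solves (\ref{eta}) over $K_N$. It is therefore enough to pass from a solution $\eta$ over $K_i(\theta)$ to a solution over $K_i$. If $\theta$ is algebraic, we average $\eta$ over its conjugates. Otherwise we expand $\eta=\sum_{k\le e}\eta_k\theta^k$ as a formal Laurent series in $1/\theta$ over $K_i$. The second equation in (\ref{eta}) gives $d\omega=\omega\wedge\eta_0$ and $\omega\wedge\eta_k=0$ for $k\ne0$. There are two cases.
\begin{itemize}
\item If $d\theta/\theta$ is defined over $K_i$, the coefficient of $\theta^0$ in $d\eta$ is $d\eta_0$. Hence $\eta_0$ is a solution.
\item If $d\theta$ is defined over $K_i$, the same is true when $\eta$ contains no positive power of $\theta$. When it does, the leading coefficient $\eta_e$ is closed and equals $h\omega$ with $0\ne h\in K_i$. Then $dh/h$ is a solution.
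\end{itemize}
This completes the induction.

The \emph{degree} of $\eta$ is its number of poles on the Riemann sphere of $c$, counted with multiplicity at a generic $(t,x)$. The \emph{level} of the ODE is the least degree of an integrating form, taken over all its integrals (\ref{I}). The level is invariant under PTs.

\subsection{Normal form}\label{sec:nf}

Let $\eta$ have degree $n$. A constant M\"obius transformation of $I$ multiplies $\omega$ by a function of $c$ and so preserves (\ref{eta}). We use it to arrange that $c=\infty$ is not a pole. Then $\eta=\eta^{(0)}+\eta^{(1)}/c+\cdots$, and every coefficient is closed.

Multiplying $\omega$ by $\exp\int\eta^{(0)}$ leaves $I$ unchanged and removes $\eta^{(0)}$. Write $\eta^{(1)}=du$. The coefficients of $c^1$ and $c^0$ in $d\omega=\omega\wedge\eta$ are
\[
d\omega_1=0,\qquad d\omega_0=du\wedge\omega_1 .
\]
Hence $\omega_1=dT$ and $\omega_0=dX+u\,dT$, where $T$ and $X$ are found by quadratures. They are coordinates because $\omega_0\wedge\omega_1\ne0$. We let $T,X,u$ vanish at a chosen generic point and rename $(T,X)$ as $(t,x)$. We then have the \emph{normal form}
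\begin{equation}
\omega=dx+(u-c)\,dt,\qquad \eta=\frac{du}{c}+O(c^{-2}),\qquad u(0,0)=0 .\label{nf}
\end{equation}
The integral is $I=\dot x+u$, and the ODE is
\begin{equation}
\ddot x+u_x\dot x+u_t=0 .\label{ode}
\end{equation}
If $n=0$, then $\eta=0$ and $u=0$. From now on let $n\ge1$.

Let $a$ be the coefficient of $dx$ in $\eta$, and put $\mathcal D=\partial_t+(c-u)\partial_x$. Equations (\ref{eta}) become
\begin{equation}
\eta=a\,\omega+u_x\,dt,\qquad \mathcal Da=u_xa+u_{xx}.\label{a}
\end{equation}
Thus $a$ has the same poles as $\eta$, and in lowest terms
\[
a=\frac pq,\qquad p=\sum_{k=1}^np_kc^{n-k},\qquad q=c^n+\sum_{k=1}^nq_kc^{n-k}.
\]
Since the origin is a generic point, the $p_k,q_k$ are holomorphic there and $p,q$ are coprime there.

By (\ref{a}), $q\,\mathcal Dp-p\,\mathcal Dq=u_xpq+u_{xx}q^2$, so $q$ divides $\mathcal Dq$. Comparing leading coefficients we get $\mathcal Dq=q_{1,x}q$, and then $\mathcal Dp=(q_{1,x}+u_x)p+u_{xx}q$. The coefficient of $1/c$ in the first equation of (\ref{a}) gives $u_x=p_1$ and determines $u_t$. Altogether, with $p_{n+1}=q_{n+1}=0$,
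\begin{equation}
\begin{aligned}
u_t&=(u+q_1)p_1-p_2,\\
q_{k,t}&=u\,q_{k,x}-q_{k+1,x}+q_{1,x}q_k,\\
p_{k,t}&=u\,p_{k,x}-p_{k+1,x}+(q_{1,x}+p_1)p_k+p_{1,x}q_k .
\end{aligned}\label{sys}
\end{equation}
This system expresses all $t$-derivatives through $x$-derivatives, and $u(0,x)=\int_0^xp_1(0,s)ds$. The normal form is therefore \emph{determined by $p$ and $q$ on the line $t=0$}. More precisely, the Taylor coefficients of $u$ of order at most $N$ are polynomials over $\mathbb Q$ in those of order at most $N$ of the $2n$ functions $p_k(0,x)$, $q_k(0,x)$.

\subsection{Construction of the equation and its general solution}\label{sec:con}

We now prescribe these initial values freely and construct $u$ and $J$. Let
\begin{equation}
P(s,c)=\sum_{k=1}^nP_k(s)c^{n-k},\qquad Q(s,c)=c^n+\sum_{k=1}^nQ_k(s)c^{n-k},\label{PQ}
\end{equation}
where $P_k,Q_k$ are arbitrary functions holomorphic at $s=0$. Define
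\begin{equation}
\ell(s,c)=\int_0^s\frac{P(\sigma,c)}{Q(\sigma,c)}\,d\sigma,\qquad j(s,c)=\int_0^se^{\ell(\sigma,c)}\,d\sigma .
\end{equation}
Fix a circle $\Gamma$, centred at $c=0$, that encloses the roots of $Q(0,c)$. For small $s$, both $\ell$ and $j-s$ are holomorphic on and outside $\Gamma$ and are $O(1/c)$ at infinity.

For a function $h$ holomorphic near $\Gamma$ we write $h=h_++h_-$, where $h_+$ and $h_-$ collect the nonnegative and the negative powers in its Laurent series. Thus $h_+$ extends inside $\Gamma$, and $h_-$ extends outside, where it is a Cauchy integral. We also use the bracket $\langle h\rangle$:
\[
h_-(c)=\frac1{2\pi i}\oint_\Gamma\frac{h(\zeta)\,d\zeta}{c-\zeta},\qquad \langle h\rangle=\frac1{2\pi i}\oint_\Gamma h\,dc .
\]
These operations commute with differentiation in parameters.

Let $Y=y_0+y_1c+\dots+y_{n-1}c^{n-1}$ be a polynomial with small coefficients, and put
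\begin{equation}
\begin{gathered}
\lambda=\ell(Y,c),\qquad \mu=\exp\lambda_-,\qquad W=c^n\exp\Big(\big[\log\big(c^{-n}Q(Y,c)\big)\big]_-\Big),\\
g=\frac{j(Y,c)-x+ct}{\mu W}.
\end{gathered}\label{defs}
\end{equation}
By Rouch\'e's theorem $Q(Y(c),c)$ has $n$ zeros inside $\Gamma$. It is the product of the monic polynomial with these zeros and the exponential of a function holomorphic on the closed disc. Hence the logarithm is single valued, and $W$ is that monic polynomial.

We determine $y_0,\dots,y_{n-1}$ as functions of $(t,x)$ from the $n$ equations
\begin{equation}
\langle c^kg\rangle=0,\qquad k=0,\dots,n-1 .\label{hod}
\end{equation}
At $Y=0$, $t=x=0$ they hold, and their Jacobian matrix with respect to the $y_l$ is $\langle c^{k+l}/Q(0,c)\rangle$. Its entries are $0$ for $k+l<n-1$ and $1$ for $k+l=n-1$, so it is invertible. Thus (\ref{hod}) has a unique small holomorphic solution. With this solution we set
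\begin{equation}
u=\langle\lambda\rangle,\qquad J=x-ct+\mu W g_- .\label{uJ}
\end{equation}

We first show that $\eta=d\mu/\mu=d\lambda_-$ is rational in $c$. It is holomorphic outside $\Gamma$ and equals $du/c+O(c^{-2})$ at infinity. On $\Gamma$ we have
\[
\eta=\frac{P(Y,c)}{Q(Y,c)}\,dY-d\lambda_+ ,
\]
so $W\eta$ extends holomorphically inside. By Liouville's theorem $W\eta$ is a polynomial in $c$ of degree less than $n$.

Next we compute $dJ$. Equations (\ref{hod}) say that $g_-=O(c^{-n-1})$, so $J=x-ct+O(1/c)$. Since $\mu=1+u/c+O(c^{-2})$, the form $dJ/\mu$ is holomorphic outside $\Gamma$ and
\begin{equation}
\frac{dJ}{\mu}=dx+(u-c)\,dt+O(1/c).\label{out}
\end{equation}
On $\Gamma$ we substitute $g_-=g-g_+$ in (\ref{uJ}) and obtain
\begin{equation}
J=j(Y,c)-\mu Wg_+,\qquad \frac{dJ}{\mu}=e^{\lambda_+}dY-g_+\,W\eta-d(Wg_+).\label{in}
\end{equation}
The last expression is holomorphic inside $\Gamma$. So $dJ/\mu$ is entire in $c$, and (\ref{out}) and Liouville's theorem give
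\begin{equation}
dJ=\mu\,\big(dx+(u-c)\,dt\big).\label{key}
\end{equation}
Hence $\eta$ is an integrating form of degree at most $n$, and (\ref{nf}) holds. For $c$ inside $\Gamma$ with $Q(0,c)\neq0$, the identity (\ref{key}) persists near the origin if we take $\mu=e^{\lambda-\lambda_+}$ and $J$ from (\ref{in}).

We note that (\ref{hod}) is affine in $t$ and $x$. For $n=2$ it reads
\[
t=-\Big\langle\frac{j(Y,c)}{\mu W}\Big\rangle,\qquad x=\Big\langle\frac{c\,j(Y,c)}{\mu W}\Big\rangle+t\,\Big\langle\frac{c^2}{\mu W}\Big\rangle ,
\]
so no implicit function is needed if $y_0,y_1$ are used as coordinates.

\subsection{Completeness}

It remains to show that the construction misses nothing. At $t=0$ the constant polynomial $Y=x$ solves (\ref{hod}). Indeed, it gives $\mu=e^{\ell(x,c)}$ and $W=Q(x,c)$, so $g$ is holomorphic outside $\Gamma$ and is $O(c^{-n-1})$. Consequently, if $a$ is the $dx$-coefficient of the constructed form $\eta$, then
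\begin{equation}
W=Q(x,c),\qquad Wa=P(x,c)\qquad\text{at } t=0 .\label{init}
\end{equation}

Now take any normal form of section \ref{sec:nf}, and apply the construction to $P=p(0,s,c)$ and $Q=q(0,s,c)$. By (\ref{init}), the resulting polynomials $Wa$ and $W$ are coprime near the origin. Together with the constructed $u$ they therefore solve (\ref{sys}), with the same initial values as the given normal form. The two solutions coincide. We have proved the following result.

\begin{theorem}\label{main}
(a) For every $n\ge1$ and all $P,Q$ of the form (\ref{PQ}), let $u$ and $J$ be given by (\ref{defs})--(\ref{uJ}). Then the equation $\ddot x+u_x\dot x+u_t=0$ is integrable by quadratures and has level at most $n$. Its general solution is $J(t,x,c)=I_2$.

(b) Conversely, let an ODE with a first integral (\ref{I}) be integrable by quadratures, and let $n$ be its level. Near a generic point, a PT takes it to $\ddot x=0$ if $n=0$, and to one of the equations in (a), with the same $n$, if $n\geq1$.
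\end{theorem}

\section{Levels of the hierarchy}

\subsection{Levels zero and one}

The equation $\ddot x=0$ has $I=\dot x$ and $\eta=0$. With Theorem \ref{main}(b), this shows that level $0$ means linearizability by a PT. The integral $\dot x$ is of the form (\ref{bern}) with $m=0$.

For a general integral (\ref{bern}), put $v=x^{1-m}$, or $v=x$ if $m=1$. Up to a factor we get
\[
\omega=(1-cf)\,dv+\big[(b_1-cb_3)v+b_2-cb_4\big]dt
\]
with certain functions $b_i(t)$. This form admits
\[
\eta=\frac{b_1-cb_3+c\dot f}{1-cf}\,dt ,
\]
so the Bernoulli class has level at most $1$.

Conversely, consider a normal form with $n=1$ and put $r=-q_1$. Then $u_x=p_1\ne0$, and (\ref{sys}) gives $u_t=(u-r)u_x$ and $r_t=(u-r)r_x$. Hence $r=r(u)$, and $dx+(u-r)dt$ is a multiple of $du$. It follows that $x=(r(u)-u)t+\phi(u)$ for some function $\phi$. We take $\tau=u$ as the independent variable and $v=t$ as the dependent one. Then
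\[
\omega=(r-c)\,dv+\big[(r'-1)v+\phi'\big]d\tau,\qquad \frac1I=\frac{v'}{r\,v'+(r'-1)v+\phi'},
\]
where primes denote $d/d\tau$. This is (\ref{bern}) with $m=0$.

\subsection{Higher levels}\label{sec:high}

Let $\eta$ be an integrating form whose poles are $n$ distinct simple poles $c=\rho_k(t,x)$, with $d\rho_k\ne0$. For fixed $c$ the form $\eta$ is closed, so its residue along the curve $\rho_k=c$ is a constant $\epsilon_k(c)$. We shall prove that \emph{if no $\epsilon_k$ is an algebraic function of $c$, then the level is exactly $n$}.

The hypothesis is preserved by the reduction to (\ref{nf}), so we work in the normal form. From $\mathcal Dq=q_{1,x}q$ we get $\rho_{k,t}=(u-\rho_k)\rho_{k,x}$, and so $\rho_{k,x}\ne0$. On a generic line $t=t_0$, the form $a\,dx$ thus has a simple pole with residue $\epsilon_k(c)$ at a point $x=\xi_k(c)$.

Let $\mathcal F=\{\kappa\in K:\mathcal D\kappa=0\}$ be the field of first integrals rational in $\dot x$. We shall use the fact, clear from (\ref{eta}), that two integrating forms differ by a closed multiple of $\omega$.

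\emph{Step 1: any three elements of $\mathcal F$ are algebraically dependent over $\mathbb C$.} We use the counting argument of Poincar\'e and Siegel. Write the three elements over a common denominator $M$, with $M$ and the numerators of degree at most $e$ in $c$. A polynomial of degree at most $N$ in them has the form $L/M^N$, with $\deg_cL\le eN$.

Expand $L$ at a generic point $(t_0,x_0)$, where $u=u_0$. Its lowest homogeneous part, of order $i$ say, is annihilated by $\partial_t+(c-u_0)\partial_x$. That part therefore equals
\[
\nu(c)\,\big[x-x_0-(c-u_0)(t-t_0)\big]^i,
\]
where $\nu$ is a polynomial of degree at most $eN-i$. Summing over $i$, we see that the possible $L$ span a space of dimension at most $(eN+1)(eN+2)/2$. For large $N$ this is less than the number $\binom{N+3}{3}$ of monomials, which gives a relation.

\emph{Step 2: $\mathcal F=\mathbb C(c)$.} Otherwise there is a $G\in\mathcal F$ with $G_x\ne0$. Replacing $G$ by $1/G$ if necessary, we may assume that it has a finite value $G_0(c)$ at $t=t_0$, $x=\xi_1(c)$. Since $dG=G_x\omega$, the form $dG_x/G_x$ is an integrating form, and so
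\[
\eta=\frac{dG_x}{G_x}+\kappa\,dG,\qquad\kappa\in\mathcal F .
\]
Thus $\epsilon_1$ differs by an integer from the residue of $\kappa\,dG$ at $x=\xi_1(c)$.

By Step 1, $\kappa$ satisfies a polynomial equation with coefficients in $\mathbb C[c,G]$. If $G_0$ is transcendental over $\mathbb C(c)$, the leading coefficient does not vanish at $G_0$. Then $\kappa$ has no pole and the residue is zero. If $G_0$ is algebraic, Puiseux's theorem expands $\kappa$ in fractional powers of $G-G_0$ with coefficients algebraic over $\mathbb C(c)$. The residue is then an integer multiple of the coefficient of $(G-G_0)^{-1}$. In both cases $\epsilon_1$ is algebraic, contrary to the hypothesis.

\emph{Step 3: no pole can be removed.} By Step 2, every integral (\ref{I}) is a constant M\"obius transform of $I$. So we need only consider integrating forms $\eta'$ for the same $\omega$. Suppose that $\eta'$ has no pole at $c=\rho_k$. Then $\eta-\eta'=h\omega$ is closed, and $h\,dx$ has a simple pole with residue $\epsilon_k$ at $\xi_k$. The form $dh/h$ is again an integrating form, so
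\[
\frac{dh}{h}-\eta'=\kappa\,h\omega,\qquad \kappa\in\mathcal F=\mathbb C(c).
\]
Taking residues gives $-1=\kappa\epsilon_k$, so $\epsilon_k$ is rational, a contradiction. Every integrating form therefore has at least $n$ poles, as claimed.

To realize the hypothesis, choose in section \ref{sec:con}
\begin{equation}
\frac PQ=\sum_{k=1}^n\frac{\epsilon_k(\sigma_k(s))\,\sigma_k'(s)}{\sigma_k(s)-c},\label{exact}
\end{equation}
where the numbers $\sigma_k(0)$ are distinct, $\sigma_k'(0)\neq0$, and each $\epsilon_k$ is holomorphic at $\sigma_k(0)$ and not algebraic. By (\ref{init}), the poles of $\eta$ are simple, satisfy $\rho_k(0,x)=\sigma_k(x)$, and have residues $\epsilon_k(c)$. We collect the results of these two subsections.

\begin{theorem}\label{levels}
An equation has level $0$ if and only if it is linearizable by a PT. It has level at most $1$ if and only if a PT takes it into the Bernoulli class (\ref{bern}). For every $n\ge1$, the equations obtained from (\ref{exact}) have level exactly $n$. In particular, for $n\ge2$ no PT takes any of them into the Bernoulli class.
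\end{theorem}

\subsection{Position among all linearizable equations}

Every integral (\ref{I}), integrable or not, can be brought to the form $\dot x+u$ by a PT \cite{kry}. To do so, rescale $\omega$ so that $\omega_1=dT$, and choose $X$ such that $\omega_0-dX$ is a multiple of $dT$. Subtracting a constant from $I$ makes $u(0,0)=0$. We now approximate an arbitrary such $u$.

Take $Q=c^n$ in section \ref{sec:con}. Then $\lambda_-=\sum_{k=1}^nv_kc^{-k}$, and the function constructed in (\ref{uJ}) is $v_1$. The first equation of (\ref{a}) gives
\[
v_{k,t}=v_1v_{k,x}-v_{k+1,x},\qquad v_{n+1}=0,
\]
which is a truncation of the chain in Ref. \cite{pav}. The initial values $v_k(0,x)=\int_0^xP_k\,ds$ are arbitrary functions vanishing at $x=0$. By induction, for $k<n$,
\[
\partial_t^kv_1=(-1)^k\partial_x^kv_{k+1}+\big(\text{a polynomial in }v_1,\dots,v_k\text{ and their $x$-derivatives}\big).
\]
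We can therefore choose $P_1,\dots,P_n$ in turn so that $\partial_t^kv_1=\partial_t^ku$ on $t=0$ for all $k<n$.

In the opposite direction, put $A=1$ and suppose that $I$ has an integrating form of degree $n$. At a generic point, consider the $3\binom{N+2}{2}$ Taylor coefficients of $B,C,D$ of order at most $N$. By section \ref{sec:nf}, they are fixed rational functions over $\mathbb Q$ of the four M\"obius constants, the Taylor coefficients of $T,X$ up to order $N+1$, and those of the $P_k,Q_k$ up to order $N$. The number of these arguments is at most
\[
4+2\binom{N+3}{2}+2n(N+1),
\]
which is less than $3\binom{N+2}{2}$ for large $N$.

Hence there is a nonzero polynomial over $\mathbb Q$, depending only on $n$, that vanishes on the derivatives of $B,C,D$ at every generic point. By analytic continuation it vanishes on them at every point. We have thus obtained the following.

\begin{theorem}\label{dense}
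(a) For every holomorphic $u$ with $u(0,0)=0$ and every $n\geq1$ there is a function $\tilde u=u+O(t^n)$ for which (\ref{ode}) has level at most $n$.

(b) If $A=1$ and the Taylor coefficients of $B,C,D$ at some point are algebraically independent over $\mathbb Q$, then the ODE is not integrable by quadratures.
\end{theorem}

By (a), a differential equation of finite order in $A,B,C,D$ that holds for all the integrable equations holds for every integral (\ref{I}). By (b), no system of such equations can characterize the integrable ones.

\section{Obtaining the LTs}

\subsection{Point transformation}

For (\ref{ode}), Lie's two conditions \cite{ibra} are $u_{xxx}=0$ and $u_{txx}=2u_xu_{xx}$. Differentiating the second with respect to $x$ and using the first gives $u_{xx}^2=0$. So a linearizing PT exists exactly when $u=\alpha(t)x+\beta(t)$. It is
\begin{equation}
w=xe^{\int\alpha\,dt}+\int\beta e^{\int\alpha\,dt}dt,\qquad z=\int e^{\int\alpha\,dt}dt ,\label{PT}
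\end{equation}
for which $dw/dz=I$.

\subsection{Sundman transformation}

Following Ref. \cite{sys}, we write the integral as a ratio of two derivatives. Fix $c_0$ outside $\Gamma$. By (\ref{key}), the transformation
\begin{equation}
w=J(t,x,c_0),\qquad z=\int\mu(t,x,c_0)\,dt\label{ST}
\end{equation}
gives $dw/dz=I-c_0$, and hence $d^2w/dz^2=0$. Thus (\ref{defs})--(\ref{uJ}) supply an ST for every equation of Theorem \ref{main}(a).

\subsection{Generalized linearizing transformation}

In the original variables of (\ref{I}), the same function $J$ satisfies (\ref{dJ}), with $\mu$ multiplied by the factor used in section \ref{sec:nf}. For any $c_0$ at which $J$ and $\mu$ are defined and $\mu\ne0$, put
\begin{equation}
w=J(t,x,c_0),\qquad z=\int\mu(t,x,c_0)\,(C\dot x+D)\,dt .\label{GLT}
\end{equation}
Again $dw/dz=I-c_0$. This is a GLT, and it reduces to an ST when $C=0$.

\section{Examples}

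The first example evaluates the contour integrals in the simplest case. The other two exhibit integrating forms of higher degree directly.

\subsection{Example 1: Point transformation}

Take $n=1$, $Q=c$ and $P=\psi'(s)$, with $\psi(0)=0$. Then $Y=y_0$, $W=c$ and $\mu=e^{\psi(y_0)/c}$. Expanding (\ref{defs}) at infinity we find
\[
g=t+\frac{y_0-x-t\psi(y_0)}{c}+O(c^{-2}).
\]
Equations (\ref{hod}), (\ref{uJ}) and (\ref{in}) now give
\[
y_0=x+t\psi(y_0),\qquad u=\psi(y_0),\qquad J=\int_0^{y_0}e^{\psi(s)/c}ds-ct\,e^{\psi(y_0)/c}.
\]
For $\psi(s)=s$ we get $u=x/(1-t)$. Here $u_{xx}=0$, and (\ref{PT}) yields $w=x/(1-t)$, $z=-\log(1-t)$.

\subsection{Example 2: Sundman transformation}

Drach's equations \cite{drach} fit into the hierarchy as follows. For $u=x^2+V(t)$, Eq. (\ref{ode}) is
\begin{equation}
\ddot x+2x\dot x+\dot V=0,\label{ex2}
\end{equation}
which no PT linearizes. Put
\[
\Delta=\varphi x^2-\dot\varphi x+\tfrac12\ddot\varphi+(V-c)\varphi,\qquad \varphi=\varphi(t,c).
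\]
The form $\omega/\Delta$ is closed when $\mathcal D\Delta=-2x\Delta$, that is, when
\[
\dddot\varphi+4(V-c)\dot\varphi+2\dot V\varphi=0 .
\]
A $k$-gap potential has a solution $\varphi$ that is a monic polynomial of degree $k$ in $c$. Then $\eta=-d\Delta/\Delta$ has degree at most $k+1$, and the general solution is $\int\omega/\Delta=I_2$.

For instance, $V=-2/t^2$ admits $\varphi=c-1/t^2$, and $\Delta=-(tx+1)^2/t^4$ at $c=0$. With $\mu=-1/\Delta$ we obtain the ST
\[
w=\frac{t^3}{3}-\frac{t^3}{tx+1},\qquad z=\int\frac{t^4\,dt}{(tx+1)^2}
\]
for the equation $\ddot x+2x\dot x+4/t^3=0$.

\subsection{Example 3: Generalized LT}

Let $\alpha(t)$ and $\beta(x)$ be arbitrary nonzero functions, and put $S=\int\alpha\,dt+\int\beta\,dx$. Consider the ODE with the first integral
\begin{equation}
I=\frac{t\beta\,(S+x)\,\dot x+x\alpha\,(S+t)}{\beta\,(S+x)\,\dot x+\alpha\,(S+t)} .\label{ex3}
\end{equation}
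Here $\omega=(t-c)\beta\,(S+x)\,dx+(x-c)\alpha\,(S+t)\,dt$. Direct differentiation shows that $dJ=\mu\omega$ for
\[
J=(S+c)E,\qquad \mu=\frac{E}{(t-c)(x-c)},\qquad E=\exp\Big(\int\frac{\alpha\,dt}{t-c}+\int\frac{\beta\,dx}{x-c}\Big).
\]
The general solution is $(S+c)E=I_2$, and (\ref{GLT}) gives the GLT
\[
w=S\,E|_{c=0},\qquad z=\int\frac{E|_{c=0}}{tx}\,\big[\beta\,(S+x)\,\dot x+\alpha\,(S+t)\big]dt .
\]
The integrating form
\[
\eta=\frac{\alpha-1}{t-c}\,dt+\frac{\beta-1}{x-c}\,dx
\]
has residues $\alpha(c)-1$ and $\beta(c)-1$. If neither $\alpha$ nor $\beta$ is algebraic, section \ref{sec:high} shows that the level is $2$. No PT then takes the equation into the Bernoulli class.

\section{Conclusion}

We have found all the second order ODEs with a first integral of the form (\ref{I}) that are integrable by quadratures. For each of them, formulas (\ref{defs})--(\ref{uJ}) give the equation, an LT and the general solution. The Bernoulli class accounts for levels $0$ and $1$, and every further level is nonempty. The classification is local and analytic. It does not provide a bound on the level of a given equation, and by Theorem \ref{dense} membership cannot be decided by differential identities of finite order. First integrals of higher degree in $\dot x$, and ODEs of higher order, remain to be treated.

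\end{document}
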